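\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\del}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title[Sustained Oscillations without Jump Conditions]
{Sustained Oscillations in Compressible Navier-Stokes without Jump Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Tzavaras on the persistence of density oscillations
for the one-dimensional compressible Navier-Stokes system with nonmonotone pressure.
A single change of variables shows that, in a uniformly expanding gas, every measurable
arrangement of two phases with equal pressures is a weak solution. This replaces the piecewise
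verification, the Rankine-Hugoniot conditions and the rescaling argument of the earlier proofs.
We also treat several space dimensions and two related models in Lagrangian coordinates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a compressible fluid viscosity diffuses the velocity but not the density, so rapid oscillations
of the initial density can be expected to survive. For the barotropic Navier-Stokes system
\begin{equation}\label{NSd}
\begin{aligned}
\del_t \rho + \dive (\rho u) &= 0 \, ,
\\
\del_t (\rho u) + \dive (\rho u \otimes u) + \nabla p(\rho)
&= \dive \big ( \mu (\nabla u + \nabla u^T) + \lambda (\dive u) I \big ) \, ,
\end{aligned}
\end{equation}
the compactness theory of Lions \cite{Lions} and Feireisl \cite{Feireisl} accordingly starts from
strongly convergent initial densities. Lions \cite[Rmk 5.8]{Lions} illustrated the alternative by an
example with an external force, and Serre \cite{Serre} and Hillairet \cite{Hillairet} studied the
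equations that govern the oscillations.

Following an example in viscoelasticity \cite[sec 7]{KLST}, Tzavaras \cite{T1} found explicit
oscillating solutions of the unforced one-dimensional system
\begin{equation}\label{NS}
\begin{aligned}
\rho_t + (\rho u)_y &= 0 \, ,
\\
(\rho u)_t + (\rho u^2 + p(\rho))_y &= \mu u_{yy} \, .
\end{aligned}
\end{equation}
His hypothesis is that, for two constants $0 < a < b$,
\begin{equation}\label{AP}
p \Big ( \frac{1}{at} \Big ) = p \Big ( \frac{1}{bt} \Big ) \qquad \mbox{for $1 \le t \le 2$} \, .
\tag{AP}
\end{equation}
Under \eqref{AP}, \cite[Thm 5.3]{T1} provides weak solutions $(\rho_n, u_n)$ on $[1,2] \times \R$,
with weakly convergent data at $t=1$, such that $u_n$ converges strongly to $y/t$ while $\rho_n$
converges only weakly.

The proof in \cite{T1} constructs a laminate in Lagrangian coordinates and converts it to Eulerian
coordinates. It then checks the equations between the interfaces, checks the Rankine-Hugoniot
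conditions on them, and rescales the solution. The shortest earlier argument known to us is that of
\cite[sec 2.2--2.3]{T2}, presented again in \cite[sec 5]{T3}. It uses spherical shells in $\R^d$ and
stays in Eulerian coordinates. It still has four steps: the smooth solution in each shell, the jump
conditions for the inertial terms, the jump conditions for the stress, and the rescaling. The last
step needs its own justification, because the scaling is not a symmetry of \eqref{NSd}.

The purpose of this note is to replace these steps by one identity. We take
\begin{equation}\label{ansatz}
\rho(t,y) = \frac{1}{t} \, r \Big ( \frac{y}{t} \Big ) \, , \qquad u(t,y) = \frac{y}{t} \, ,
\end{equation}
and leave the profile $r$ unspecified. For this velocity the conservation law $g_t + (gu)_y = 0$
reads $t g_t + y g_y = - g$, which is Euler's relation for functions homogeneous of degree $-1$.
Both $\rho$ and $\rho u$ have this homogeneity, however rough $r$ may be. So the discontinuities
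never have to be located. Nor is there a solution to rescale, since a rapidly oscillating profile is
just another choice of $r$.

The oscillating solutions and the hypothesis \eqref{AP} are due to Tzavaras. So is the observation
that his solutions satisfy the pressureless Euler equations and have a stress depending only on
time; see \cite[Rmk 5.4]{T1} and \cite[sec 2.3]{T2}. Pressureless flows with linear velocity and an
arbitrary $C^1$ density profile are well known, see for instance Yuen \cite{Yuen}.
Differentiating a test function along particle paths, as we do in \eqref{key}, is the standard way to
verify a continuity equation for a rough density \cite[sec 8.1]{AGS}. Our contribution is only to
notice that this computation verifies both equations, for all members of the sequence at once.

Section \ref{sec:1d} contains the whole proof and uses no result from the works cited.
The other two sections are complements. Section \ref{sec:md} deals with \eqref{NSd} and recovers
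the example of \cite{T2,T3}. Section \ref{sec:lag} removes the jump conditions from the
Kelvin-Voigt and adiabatic gas examples of \cite{T1}.


\section{Oscillating densities in one space dimension}\label{sec:1d}

Let $p$ be continuous on $(0,\infty)$, let $Q = (1,2) \times \R$, and write $S = \mu u_y - p(\rho)$
for the total stress. As usual, $(\rho,u)$ is a weak solution of \eqref{NS} with data $(\rho^0, u^0)$
at $t=1$ if, for all $\phi \in C_c^\infty([1,2) \times \R)$,
\begin{align}
\iint_Q \rho \, (\phi_t + u \phi_y) \, dy \, dt + \int_\R \rho^0 \, \phi(1,y) \, dy &= 0 \, ,
\label{mass}
\\
\iint_Q \rho u \, (\phi_t + u \phi_y) \, dy \, dt + \int_\R \rho^0 u^0 \, \phi(1,y) \, dy
&= \iint_Q S \, \phi_y \, dy \, dt \, .
\label{mom}
\end{align}
In what follows $u$ is smooth and $\rho$ lies between two positive constants, so all these
integrals converge absolutely.

\subsection{Uniform expansion of a mixture}

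For any locally bounded measurable $f$, the substitution $y = tx$ and Fubini's theorem give
\begin{equation}\label{key}
\begin{aligned}
\iint_Q \frac{1}{t} f \Big ( \frac{y}{t} \Big ) \Big ( \phi_t + \frac{y}{t} \phi_y \Big ) \, dy \, dt
&= \int_\R f(x) \int_1^2 \frac{d}{dt} \big [ \phi(t,tx) \big ] \, dt \, dx
\\
&= - \int_\R f(x) \, \phi(1,x) \, dx \, .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:1d}
Assume \eqref{AP}. For every measurable $r : \R \to \{ \frac1a , \frac1b \}$, the pair \eqref{ansatz}
is a weak solution of \eqref{NS} with data $\rho^0 = r$, $u^0(y) = y$.
\end{proposition}

\begin{proof}
Identity \eqref{key} with $f(x) = r(x)$ is \eqref{mass}. With $f(x) = x \, r(x)$ it says that the left
side of \eqref{mom} vanishes. The right side vanishes too, because by \eqref{AP} the stress
$S = \frac{\mu}{t} - p \big ( \frac{1}{at} \big )$ does not depend on $y$.
\end{proof}

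\subsection{Persistence of the oscillations}

Let $h : \R \to \{ \frac1a, \frac1b \}$ be any measurable periodic function that equals $\frac1a$ on a
fraction $\eta \in (0,1)$ of its period. Its mean is
$$
m = \frac{\eta}{a} + \frac{1-\eta}{b} \in \Big ( \frac1b , \frac1a \Big ) \, .
$$

\begin{theorem}\label{thm:main}
Assume \eqref{AP}. For each $n \in \mathbb{N}$ the pair
\begin{equation}\label{seq}
\rho_n(t,y) = \frac{1}{t} \, h \Big ( \frac{ny}{t} \Big ) \, , \qquad u_n(t,y) = \frac{y}{t}
\end{equation}
is a weak solution of \eqref{NS} on $[1,2] \times \R$ with data $(h(ny), y)$.
The velocities all equal $u = y/t$, and so converge strongly. The densities satisfy
$$
\rho_n \rightharpoonup \rho := \frac{m}{t} \quad \mbox{weakly-$\star$ in $L^\infty(Q)$} \, ,
$$
and also weakly-$\star$ in $L^\infty(\R)$ at every fixed $t \in [1,2]$, the initial time included.
No subsequence of $\rho_n$ converges strongly in $L^1_{loc}$, on any nonempty open subset of $Q$ or
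at any fixed time.
\end{theorem}

\begin{proof}
Proposition \ref{prop:1d} with $r(x) = h(nx)$ shows that \eqref{seq} is a weak solution.
The primitive $H(s) = \int_0^s (h - m)$ is Lipschitz and periodic, hence bounded, and
$\rho_n - \rho = \frac1n \del_y \big [ H(ny/t) \big ]$. Therefore
$$
\Big | \int_\R (\rho_n - \rho)(t,y) \, \psi(y) \, dy \Big |
\le \frac{1}{n} \| H \|_{L^\infty} \| \psi' \|_{L^1}
\qquad \mbox{for $\psi \in C_c^1(\R)$, $t \in [1,2]$} \, .
$$
Since $|\rho_n - \rho| \le \frac1a$ and $C_c^1$ is dense in $L^1$, this gives weak-$\star$ convergence
at each time, and then on $Q$ by dominated convergence in $t$. A strong limit would have to
equal $\rho$. This is impossible, because
$|\rho_n - \rho| \ge \frac12 \min \{ \frac1a - m , \, m - \frac1b \} > 0$ at every point.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Thm 5.3]{T1} with the very same sequence. Given
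$\theta \in (0,1)$, let $h$ have period $c = \theta a + (1-\theta) b$, with $h = \frac1a$ on
$[0, a\theta)$ and $h = \frac1b$ on $[a\theta, c)$. Then \eqref{seq} is the sequence of
\cite[sec 5.2]{T1}. Here $\eta = a\theta / c$, so the weak limit is $\frac{1}{ct}$.
The limit displayed in that section, $\frac{\theta}{at} + \frac{1-\theta}{bt}$, uses the mass fraction
$\theta$ in place of the volume fraction $\eta$. This slip does not affect the theorem, and we obtain
the displayed limit as well by choosing any $h$ with $\eta = \theta$.
\end{remark}

\begin{remark}
The condition $2a < b$ imposed in \cite{T1} was not used. It makes the intervals
$[\frac{1}{2b}, \frac1b]$ and $[\frac{1}{2a}, \frac1a]$ disjoint, so that one can prescribe $p$ freely
on the first and define it on the second by \eqref{AP}.
\end{remark}


\section{Oscillating densities in several space dimensions}\label{sec:md}

For the system \eqref{NSd} on $(1,2) \times \R^d$ we take
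\begin{equation}\label{ansatzd}
\rho(t,y) = \frac{1}{t^d} \, r \Big ( \frac{y}{t} \Big ) \, , \qquad u(t,y) = \frac{y}{t} \, .
\end{equation}
The total stress is now $S I$, where $S = \frac{2\mu + d\lambda}{t} - p(\rho)$. The weak form is
\eqref{mass}--\eqref{mom} with $u \cdot \nabla \phi$ in place of $u \phi_y$ and, in the $i$-th momentum
equation, with $\rho u_i$, $\rho^0 u^0_i$, $S \del_i \phi$ in place of $\rho u$, $\rho^0 u^0$, $S \phi_y$.

\begin{proposition}\label{prop:md}
Let $r$ be measurable on $\R^d$ and lie between two positive constants. Then \eqref{ansatzd} is a
weak solution of \eqref{NSd} with data $(r(y), y)$ if and only if $p(\rho)$ agrees almost everywhere
with a function of $t$ alone.
\end{proposition}

\begin{proof}
Since $dy = t^d dx$, the computation \eqref{key} becomes
$$
\int_1^2 \!\! \int_{\R^d} \frac{1}{t^d} f \Big ( \frac{y}{t} \Big )
\Big ( \phi_t + \frac{y}{t} \cdot \nabla \phi \Big ) \, dy \, dt
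= - \int_{\R^d} f(x) \, \phi(1,x) \, dx \, .
$$
The choice $f = r$ gives conservation of mass. The choice $f = x_i r$ reduces the $i$-th momentum
equation to $\iint p(\rho) \, \del_i \phi \, dy \, dt = 0$. This holds for all $i$ and $\phi$ exactly when
$p(\rho)$ is independent of $y$.
\end{proof}

Suppose that
\begin{equation}\label{APd}
p \Big ( \frac{1}{a t^d} \Big ) = p \Big ( \frac{1}{b t^d} \Big ) \qquad \mbox{for $1 \le t \le 2$} \, .
\tag{AP$_d$}
\end{equation}
Then every measurable $r : \R^d \to \{ \frac1a, \frac1b \}$ gives a weak solution. The profiles
$r_n(x) = h(n|x|)$ include the shells of \cite{T2,T3}, where the two initial densities are called
$a$ and $b$. For $\psi \in L^1(\R^d)$, the function
$\Psi(s) = s^{d-1} \int_{S^{d-1}} \psi(s\omega) \, d\omega$ belongs to $L^1(0,\infty)$.
The convergence $h(n \, \cdot / t) \rightharpoonup m$ proved above therefore gives
$$
\int_{\R^d} h \Big ( \frac{n|y|}{t} \Big ) \psi(y) \, dy
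= \int_0^\infty h \Big ( \frac{ns}{t} \Big ) \Psi(s) \, ds \longrightarrow m \int_{\R^d} \psi \, dy \, .
$$
Thus $\rho_n \rightharpoonup m / t^d$ weakly-$\star$. The convergence is not strong, since
$|\rho_n - m/t^d|$ is again bounded away from zero.

\begin{remark}
In these examples the weak limit is itself a solution, but that need not be so. Assume \eqref{APd}
and that $p$ is not constant on $[\frac1b, \frac1a]$, and choose $\eta$ with $p(m) \ne p(\frac1a)$.
Let $r_n(x) = \frac1a$ for $x_1 \le 0$ and $r_n(x) = h(n x_1)$ for $x_1 > 0$. The corresponding
solutions converge weakly to the pair \eqref{ansatzd} whose profile is $\frac1a$ for $x_1 \le 0$ and
$m$ for $x_1 > 0$. By continuity, the pressure of this pair takes different values in the two
half-spaces for all $t$ near $1$. By Proposition \ref{prop:md} it does not solve \eqref{NSd}.
\end{remark}


\section{Two models in Lagrangian coordinates}\label{sec:lag}

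In Lagrangian coordinates the particle paths are already straightened, and one can substitute a
measurable mixture directly into the equations. These are understood in the sense of distributions,
for $1 < t < 2$.

\subsection{Twinning in a Kelvin-Voigt solid}

Consider
\begin{equation}\label{KV}
y_{tt} = \dive \big ( DW(\nabla y) + \nabla y_t \big )
\end{equation}
with $W \in C^1(\R^{d \times d})$. Fix a matrix $F_0$ and a unit vector $\nu$, and for $z \in \R^d$ set
$$
T(t,z) = DW \big ( t (F_0 + z \otimes \nu) \big ) + F_0 + z \otimes \nu \, .
$$
Condition (C) of \cite[sec 3.1]{T1} states that $T(t,\alpha) \nu = T(t,\beta) \nu$ on $[1,2]$ for two
vectors $\alpha \ne \beta$. Let $g : \R \to \R^d$ be any Lipschitz function with
$g' \in \{ \alpha, \beta \}$ almost everywhere, and put
$$
y(t,x) = t \big ( F_0 x + g(x \cdot \nu) \big ) \, .
$$
Then $y_{tt} = 0$. The stress $T = T(t, g'(x \cdot \nu))$ is constant in the directions orthogonal
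to $\nu$, so $\dive T = (\nu \cdot \nabla)(T \nu)$, which vanishes by (C). Hence $y$ solves \eqref{KV}.

\subsection{A viscous gas without heat conduction}

With the constitutive law of \cite[sec 4]{T1}, the specific volume $w$, velocity $v$ and temperature
$\vartheta$ obey
\begin{equation}\label{gas}
w_t = v_x \, , \quad v_t = S_x \, , \quad \big ( \tfrac12 v^2 + \vartheta \big )_t = (S v)_x \, ,
\qquad S = \vartheta \, \tau(w) + \frac{\mu}{w} v_x \, .
\end{equation}
Let $0 < 2A < B$, let $\varphi_A, \varphi_B > 0$, and let $q$ be a positive continuous function on
$[1,2]$. For $z \in \{ A, B \}$ define
$$
\vartheta_z(t) = \varphi_z + z \int_1^t \Big ( q(s) + \frac{\mu}{s} \Big ) ds \, ,
\qquad \tau(zt) = \frac{q(t)}{\vartheta_z(t)} \, .
$$
This prescribes $\tau$ on the disjoint intervals $[A,2A]$ and $[B,2B]$. It is the choice made in
\cite[sec 4.3]{T1}, parametrized by the common value $q$ of $\vartheta \tau$ in the two phases.
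For any Lipschitz $g$ with $g' \in \{ A, B \}$ almost everywhere, set
$$
w = t g'(x) \, , \qquad v = g(x) \, , \qquad \vartheta = \vartheta_{g'(x)}(t) \, .
$$
Then $w_t = v_x$ and $S = q(t) + \mu / t$. Hence $v_t = 0 = S_x$ and $\vartheta_t = g' S = (Sv)_x$,
which proves \eqref{gas}.

In either model, let $g'$ be periodic and take both values on sets of positive measure, and use
$g_n(s) = g(ns)/n$ in place of $g$. The functions $g_n$ converge uniformly, and so do the velocities.
As in the proof of Theorem \ref{thm:main}, the derivatives $g_n'$ converge weakly-$\star$ but not
strongly. The same is then true of the strains and the strain rates.


\begin{thebibliography}{99}

\bibitem{AGS}
L. Ambrosio, N. Gigli and G. Savar\'e,
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures},
2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Feireisl}
E. Feireisl,
\emph{Dynamics of Viscous Compressible Fluids},
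Oxford University Press, Oxford, 2004.

\bibitem{Hillairet}
M. Hillairet,
Propagation of density-oscillations in solutions to the barotropic compressible Navier-Stokes system,
\emph{J. Math. Fluid Mech.} \textbf{9} (2007), 343--376.

\bibitem{KLST}
K. Koumatos, C. Lattanzio, S. Spirito and A.E. Tzavaras,
Existence and uniqueness for a viscoelastic Kelvin-Voigt model with nonconvex stored energy,
\emph{J. Hyperbolic Differ. Equ.} \textbf{20} (2023), 433--474.

\bibitem{Lions}
P.-L. Lions,
\emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models},
Oxford University Press, Oxford, 1998.

\bibitem{Serre}
D. Serre,
Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible,
\emph{Physica D} \textbf{48} (1991), 113--128.

\bibitem{T1}
A.E. Tzavaras,
Sustained oscillations in hyperbolic-parabolic systems,
arXiv:2404.18457 (2024). Numbering refers to the arXiv version of April 2024.

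\bibitem{T2}
A.E. Tzavaras,
Oscillations in compressible Navier-Stokes and homogenization in phase transition problems,
arXiv:2404.18455 (2024).

\bibitem{T3}
A.E. Tzavaras,
Derivation of effective kinetic equations describing oscillations in viscoelasticity and in
compressible Navier-Stokes,
arXiv:2604.13330 (2026).

\bibitem{Yuen}
M. Yuen,
Some exact blowup solutions to the pressureless Euler equations in $\R^N$,
arXiv:0910.1272 (2009).

\end{thebibliography}

\end{document}
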